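\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{mathptmx}
\usepackage{tikz}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\T}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sys}{\mathrm{sys}}
\newcommand{\Ext}{\mathrm{Ext}}

\begin{document}
\title{Lipschitz constants to curve complexes from a row of squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of the theorem of Gadre, Hironaka, Kent, and Leininger that the optimal Lipschitz constant of the systole map in genus $g$ has order $1/\log(g)$.
\end{abstract}

\maketitle

\section{Introduction}

Fix a closed orientable surface $S$ of genus $g \geqslant 2$.
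A {\em curve} is an isotopy class of essential simple closed curves on $S$.
Write $d_\cC$ for distance in the curve graph of $S$, and $d_\T$ for the Teichm\"uller metric on $\T(S)$, normalized as half the logarithm of the least quasiconformal dilatation.

The {\em systole map} chooses for each $X$ in $\T(S)$ a curve $\sys(X)$ of least hyperbolic length.
Masur and Minsky \cite{MM1} showed that there are constants $K$ and $C$ with
\begin{equation}\label{E:lipschitz}
 d_\cC(\sys(X),\sys(Y)) \leqslant K\, d_\T(X,Y) + C \qquad \text{for all } X,Y \in \T(S).
\end{equation}
The {\em optimal Lipschitz constant} $\kappa_g$ is the infimum of the $K \geqslant 0$ for which \eqref{E:lipschitz} holds with some $C$.
Gadre, Hironaka, Kent, and Leininger \cite{GHKL} proved that $\kappa_g \asymp 1/\log(g)$, that is, that $\kappa_g \log(g)$ stays between two positive constants.
We reprove their theorem in the following form.

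\begin{theorem}\label{T:main}
For every $g \geqslant 2$,
\[
 \frac{1}{\log(4g)} \leqslant \kappa_g \leqslant \frac{4}{\log(g-\frac12)}.
\]
In particular, $\kappa_g \asymp 1/\log(g)$.
\end{theorem}

The upper bound is the easy half, and its proof in Section \ref{S:upper} is that of \cite{GHKL}, included for completeness.
(The numerator there is $2$, corresponding to the metric $2d_\T$.)

What is new is the proof of the lower bound.
In \cite{GHKL} this half uses an invariant birecurrent train track, the nesting lemma of \cite{MM1}, and estimates of mixing time and path counts in a digraph with $4g-4$ vertices.
Aougab and Taylor \cite{AT} found a second proof, extended by Baik and Kim \cite{BK}.
It applies Thurston's construction \cite{Thu} to a filling pair with few intersections, and relies on the bounded geodesic image theorem \cite{MM2}, with Webb's uniform constant \cite{Webb}, and on a lemma of Mangahas \cite{Man}.

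We keep Thurston's construction and need none of the other tools.
We draw the usual $4g$--gon as a row of $n = 2g-1$ squares, which closes up to a cylinder.
Two straight segments across this cylinder must meet if their values of $dx/dy$ differ by more than $n$.
A product $f$ of two shears, of trace $4g$, moves every such value outside $(-1,0)$ into $[n,n+1]$.
These two observations force $f^k$ to move the core of the cylinder a distance at least $k$ in the curve graph.

The ingredients have precedents.
Margalit, Strenner, Taylor, and Yurtta\c{s} \cite[Section 3]{MSTY} bound translation lengths of general pseudo-Anosov maps from below by comparing slopes of noncrossing saddle connections.
Our observation about the cylinder is a flat version of the fact that disjoint curves have nearby annular projections \cite{MM2}.
Our induction follows the pattern of the nesting argument of \cite{MM1}, with an interval in place of a train track.

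In the last subsection, which is not needed for Theorem \ref{T:main}, we combine the lower bound with a theorem of Aougab \cite{Aou} to see that $\kappa_g \log(g) \to 1$.

\section{Upper bound on $\kappa_g$.}\label{S:upper}

We write $\ell_X$ for hyperbolic length on $X$ and $i(\cdot,\cdot)$ for geometric intersection number.

\begin{lemma}\label{L:systole}
If $\beta$ is a systole of $Y$, then $i(\alpha,\beta)\,\ell_Y(\beta) \leqslant 2\,\ell_Y(\alpha)$ for every curve $\alpha$.
\end{lemma}
\begin{proof}
Realize both curves as geodesics, and suppose that $m = i(\alpha,\beta) > 0$.
Then $\beta$ cuts $\alpha$ into $m$ arcs.
Close up one of them by a subarc of $\beta$ of length at most $\ell_Y(\beta)/2$.
The resulting simple loop is essential, since distinct geodesics in the hyperbolic plane meet at most once, and so its length is at least $\ell_Y(\beta)$.
Hence each of the $m$ arcs has length at least $\ell_Y(\beta)/2$.
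\end{proof}

By Wolpert's inequality \cite[Lemma 3.1]{Wol}, a $Q$--quasiconformal map multiplies the hyperbolic length of a curve by at most $Q$.
Thus $\ell_Y(\alpha) \leqslant e^{2d_\T(X,Y)}\ell_X(\alpha)$.

\begin{proposition}\label{P:upper}
If $\alpha$ is any systole of $X$ and $\beta$ is any systole of $Y$, then
\[
 d_\cC(\alpha,\beta) \leqslant \frac{4}{\log(g-\frac12)}\, d_\T(X,Y) + 2.
\]
\end{proposition}
\begin{proof}
Let $r = \frac12\log(g-\frac12)$, and suppose first that $d_\T(X,Y) < r$.
By symmetry we may take $\ell_X(\alpha) \leqslant \ell_Y(\beta)$.
Lemma \ref{L:systole} and Wolpert's inequality show that $m = i(\alpha,\beta)$ satisfies
\[
 m \leqslant \frac{2\,\ell_Y(\alpha)}{\ell_Y(\beta)} < \frac{(2g-1)\,\ell_X(\alpha)}{\ell_Y(\beta)} \leqslant 2g-1.
\]
If $d_\cC(\alpha,\beta) \geqslant 3$, then $\alpha \cup \beta$ is a graph with $m$ vertices and $2m$ edges that cuts $S$ into disks.
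This gives $2-2g \geqslant m - 2m + 1$, or $m \geqslant 2g-1$, a contradiction.
So $d_\cC(\alpha,\beta) \leqslant 2$.

In general, divide the Teichm\"uller geodesic from $X$ to $Y$ into $\lfloor d_\T(X,Y)/r \rfloor + 1$ pieces of length less than $r$, and apply the first case to each piece.
\end{proof}

\section{Flat geodesics and affine maps.}

The material in this section is standard.
Suppose that $S$ is built from unit squares by gluing sides by translations.
The resulting metric is flat away from the vertices, where the cone angles are multiples of $2\pi$, and so the universal cover is a $\mathrm{CAT}(0)$ plane \cite[Chapters II.4 and II.5]{BH}.

\subsection{Geodesics.}
A path is a (local) geodesic if it is straight away from the vertices and makes an angle of at least $\pi$ on both sides whenever it passes through a vertex.
Every curve is freely homotopic to a closed geodesic, for example a shortest loop in its class.
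Such a {\em flat representative} need not be embedded or unique.

\begin{lemma}\label{L:crossing}
If $i(\gamma,\delta) = 0$, then flat representatives of $\gamma$ and $\delta$ have no transverse crossing away from the vertices.
\end{lemma}
\begin{proof}
A crossing lifts to a crossing of two geodesic lines in the universal cover.
Distance is convex in a $\mathrm{CAT}(0)$ space, so the four rays leaving the crossing point diverge from one another at least linearly.
The lines therefore meet only once, and their endpoints on the circle at infinity are distinct and linked.
A homotopy of a closed loop moves its lifts a bounded distance, and so preserves their endpoints.
Hence any representatives of $\gamma$ and $\delta$ meet, and $i(\gamma,\delta)>0$.
\end{proof}

\subsection{Slopes.}
We measure slope from the vertical: the {\em slope} of a straight segment is $dx/dy \in \R \cup \{\infty\}$, so that horizontal segments have slope $\infty$.
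The {\em slopes of a curve} are the slopes of the straight segments in all of its flat representatives.
Every curve has at least one slope.

A homeomorphism $f$ of $S$ is {\em affine} if it permutes the vertices and has constant derivative
$\left(\begin{smallmatrix} a & b \\ c & d \end{smallmatrix}\right) \in \mathrm{SL}_2(\R)$
elsewhere.
Both $f$ and $f^{-1}$ preserve straight segments and angles equal to $\pi$, hence also the condition that an angle be at least $\pi$.
So they carry geodesics to geodesics, and the slopes of $f(\gamma)$ are exactly the images of the slopes of $\gamma$ under $s \mapsto (as+b)/(cs+d)$.

\section{Lower bound on $\kappa_g$.}

Let $n = 2g-1$, and divide the rectangle $[0,n] \times [0,1]$ into unit squares $Q_1,\dots,Q_n$.
Using translations, glue the left side of the rectangle to the right side, and the top of $Q_j$ to the bottom of $Q_{n+1-j}$, as in Figure \ref{F:row}.
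This is a $4g$--gon with opposite sides identified.
It has one vertex, $2g$ edges, and one face, so it has genus $g$, and we take it as our model of $S$.

\begin{figure}[htb]
\begin{center}
\begin{tikzpicture}[scale=1.3]
\draw[thick] (0,0) rectangle (5,1);
\foreach \x in {1,...,4} \draw[gray] (\x,0) -- (\x,1);
\foreach \x in {0,...,5} {\fill (\x,0) circle (1.3pt); \fill (\x,1) circle (1.3pt);}
\foreach \x in {1,...,5} {\node[below] at (\x-0.5,0) {$\x$}; \node[above] at (5.5-\x,1) {$\x$};}
\node[left] at (0,0.5) {$0$};
\node[right] at (5,0.5) {$0$};
\draw[dashed] (0,0.5) -- (5,0.5);
\node[above] at (2.5,0.5) {$\alpha$};
\end{tikzpicture}
\caption{The surface $S$ when $g=3$. Sides with the same label are glued.}\label{F:row}
\end{center}
\end{figure}

Horizontally, the squares form a single cylinder $(\R/n\Z) \times [0,1]$, whose core curve we call $\alpha$.
The shear $(x,y) \mapsto (x+ny,y)$ fixes the boundary of this cylinder pointwise, and so defines an affine homeomorphism $u$ of $S$.

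Vertically, $Q_j$ and $Q_{n+1-j}$ form a cylinder $[0,1] \times (\R/2\Z)$, except that the middle square forms a cylinder $[0,1] \times (\R/\Z)$ by itself.
On each of these the shear $(x,y) \mapsto (x,y+2x)$ fixes the boundary pointwise, and together these shears define an affine homeomorphism $v$.

Let $f = u \circ v$.
Its derivative and its action on slopes are
\[
 M = \begin{pmatrix} 1 & n \\ 0 & 1 \end{pmatrix}\begin{pmatrix} 1 & 0 \\ 2 & 1 \end{pmatrix}
   = \begin{pmatrix} 2n+1 & n \\ 2 & 1 \end{pmatrix}
 \qquad \text{and} \qquad
 s \longmapsto n + \frac{s}{2s+1}.
\]

\begin{lemma}\label{L:push}
If $\gamma$ has no slope in $(-1,0)$, then all slopes of $f(\gamma)$ lie in $[n,n+1]$.
\end{lemma}
\begin{proof}
We have $0 \leqslant s/(2s+1) \leqslant 1$ when $s \geqslant 0$, when $s \leqslant -1$, and when $s = \infty$.
\end{proof}

\begin{lemma}\label{L:cylinder}
The only slope of $\alpha$ is $\infty$.
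If $i(\gamma,\delta)=0$, and $s$ and $t$ are finite slopes of $\gamma$ and $\delta$ respectively, then $|s-t| \leqslant n$.
\end{lemma}
\begin{proof}
The open cylinder $(\R/n\Z) \times (0,1)$ contains no vertex, and its complement in $S$ consists of horizontal edges.
So a geodesic with a segment of finite slope $s$ runs straight across the cylinder, along an arc
\[
 \{ (a+sy,\,y) \mid 0<y<1 \}.
\]
This arc crosses the horizontal core transversely.
As $i(\alpha,\alpha)=0$, the first statement follows from Lemma \ref{L:crossing}.

Let $\{(b+ty,\,y)\}$ be the corresponding arc for $\delta$.
As $y$ runs through $(0,1)$, the difference $(a-b)+(s-t)y$ sweeps out an open interval of length $|s-t|$.
If $|s-t|>n$, this interval contains a multiple of $n$.
The two arcs then cross transversely, contradicting Lemma \ref{L:crossing}.
\end{proof}

\begin{proposition}\label{P:distance}
For every $k \geqslant 1$ we have $d_\cC(\alpha,f^k(\alpha)) \geqslant k$.
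\end{proposition}
\begin{proof}
We prove by induction on $k$ that
\begin{equation}\label{E:induction}
 \text{if } d_\cC(\alpha,\gamma) < k, \text{ then all slopes of } f^k(\gamma) \text{ lie in } [n,n+1].
\end{equation}
When $k=1$ we have $\gamma = \alpha$, whose only slope is $\infty$, and Lemma \ref{L:push} applies.

Assume \eqref{E:induction} for $k$, and let $d_\cC(\alpha,\gamma) < k+1$.
Choose $\delta$, equal or adjacent to $\gamma$, with $d_\cC(\alpha,\delta) < k$.
Then $f^k(\delta)$ has a slope in $[n,n+1]$ and is disjoint from $f^k(\gamma)$.
By Lemma \ref{L:cylinder}, the curve $f^k(\gamma)$ has no slope in $(-1,0)$.
By Lemma \ref{L:push}, all slopes of $f^{k+1}(\gamma)$ lie in $[n,n+1]$, which completes the induction.

Since $\alpha$ has slope $\infty$, the conclusion of \eqref{E:induction} fails for $\gamma = f^{-k}(\alpha)$.
Therefore $d_\cC(\alpha,f^k(\alpha)) = d_\cC(\alpha,f^{-k}(\alpha)) \geqslant k$.
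\end{proof}

\subsection{Proof of the theorem.}

\begin{proof}[Proof of Theorem \ref{T:main}]
The upper bound is Proposition \ref{P:upper}.
For the lower bound, suppose that $K$ and $C$ satisfy \eqref{E:lipschitz}.
Let $X \in \T(S)$ be the conformal structure of our flat metric, and let $\sigma = \sys(X)$.
The map $f^k$ has derivative $M^k$, of determinant one, so it is $\|M^k\|^2$--quasiconformal, where $\|\cdot\|$ is the operator norm.
Thus $d_\T(X,f^k(X)) \leqslant \log\|M^k\|$.

The curve $f^k(\sigma)$ is a systole of $f^k(X)$, so it lies within distance $2$ of $\sys(f^k(X))$ by Proposition \ref{P:upper}.
Proposition \ref{P:distance} and the triangle inequality now give
\[
 k \leqslant d_\cC(\sigma,f^k(\sigma)) + 2d_\cC(\alpha,\sigma) \leqslant K\log\|M^k\| + C + 2 + 2d_\cC(\alpha,\sigma).
\]
Dividing by $k$ and letting $k \to \infty$ yields $1 \leqslant K\log(\lambda)$, where $\lambda$ is the spectral radius of $M$.
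The eigenvalues of $M$ are positive and have sum $2n+2 = 4g$, so $\lambda < 4g$.
Hence $K \geqslant 1/\log(4g)$.

For $g \geqslant 2$ we have $4g \leqslant g^3$ and $g-\frac12 \geqslant \sqrt{g}$, so the two bounds give $1/3 \leqslant \kappa_g\log(g) \leqslant 8$.
\end{proof}

\subsection{The leading constant.}
The lower bound of Theorem \ref{T:main} is asymptotically exact.
To see this we quote the closed case of Theorem 1.2 of Aougab \cite{Aou}: given $0<\theta<1$, there is a function $h(g) = O(\log(g))$ such that, for all sufficiently large $g$,
\begin{equation}\label{E:aougab}
 d_\cC(\gamma,\delta) \geqslant k \geqslant 3 \quad \Longrightarrow \quad i(\gamma,\delta) \geqslant B_g^{\,k-2},
 \qquad \text{where } B_g = \frac{(3g-4)^\theta}{h(g)}.
\end{equation}
We have not seen the next statement recorded, although it can also be obtained by using the examples of \cite{AT} in place of ours.
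The extremal length estimate in its proof is the one used in \cite{MM1} and \cite[Section 6]{Aou}.

\begin{proposition}
We have $\kappa_g\log(g) \to 1$ as $g \to \infty$.
\end{proposition}
\begin{proof}
A systole has hyperbolic length $\ell \leqslant 2\log(4g-2)$ \cite[Lemma 5.2.1]{Bus}, and Maskit \cite{Mas} bounds its extremal length by $\frac12 \ell e^{\ell/2} \leqslant L$, where $L = (4g-2)\log(4g-2)$.
Let $\gamma = \sys(X)$ and $\delta = \sys(Y)$.
Minsky's inequality $i(\gamma,\delta)^2 \leqslant \Ext_X(\gamma)\Ext_X(\delta)$ \cite[Lemma 5.1]{Min} and the quasiconformal distortion bound $\Ext_X(\delta) \leqslant e^{2d_\T(X,Y)}\Ext_Y(\delta)$ give
\[
 i(\gamma,\delta) \leqslant L\,e^{d_\T(X,Y)}.
\]
For large $g$ we have $B_g>1$, and \eqref{E:aougab} then implies
\[
 d_\cC(\gamma,\delta) \leqslant \frac{d_\T(X,Y)+\log(L)}{\log(B_g)} + 2.
\]
So $\kappa_g \leqslant 1/\log(B_g)$, and $\limsup \kappa_g\log(g) \leqslant 1/\theta$ for every $\theta<1$.
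Theorem \ref{T:main} gives $\liminf \kappa_g\log(g) \geqslant 1$.
\end{proof}

\end{document}
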